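\documentclass[10pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=red,urlcolor=blue]{hyperref}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Alt}{\operatorname{Alt}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Uniqueness for the dHYM equation in rank two]{Uniqueness for the deformed Hermitian-Yang-Mills equation in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

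\begin{document}
\begin{abstract}
We prove that on a rank two bundle over a compact K\"ahler surface, $Z$-positive solutions of the deformed Hermitian-Yang-Mills (dHYM) equation, and of every other $Z$-critical equation, are unique up to automorphisms. For rank two equations that are quadratic in the curvature we prove uniqueness in every dimension, with a topological inequality in place of positivity, and we show that solutions minimise a Donaldson-type energy. The proof adapts the reduction by stages along $\epsilon$-geodesics that Pingali and Yao used for the K\"ahler-Yang-Mills equations. We also show that uniqueness is false in general: a stable bundle on the seven-dimensional quadric carries two non-proportional $Z$-positive dHYM metrics.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{CY} Collins and Yau proposed a deformed Hermitian-Yang-Mills (dHYM) equation for holomorphic vector bundles of any rank. Its relatives include the vector bundle Monge-Amp\`ere equation \cite{Pin}, the $J$-equation on bundles \cite{Tak}, and the $Z$-critical equations of Dervan, McCarthy and Sektnan \cite{DMS}. All of them are moment map equations, so one expects a holomorphic bundle to determine its solution. This is true for Hermitian-Einstein metrics \cite{Don} and for the dHYM equation on line bundles \cite{JY}. In higher rank the question has remained open, even for rank two bundles on surfaces. In this paper we prove uniqueness in that case, and we show that it fails in general.

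Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n\geq 2$, and let $E$ be a holomorphic vector bundle on $X$. For a smooth Hermitian metric $h$ with Chern curvature $F_h$, put $R_h=\ii F_h$. The dHYM equation is
\begin{equation}\label{eq:dhym}
\Im\Big(e^{-\ii\theta}\big(\omega\otimes\mathbf 1_E+\ii R_h\big)^n\Big)=0,
\end{equation}
where $\theta$ is the argument of $\int_X\tr(\omega\otimes\mathbf 1_E+\ii R_h)^n$, which is assumed to be nonzero. Like all the equations above, it has the form
\begin{equation}\label{eq:Z}
\sum_{m=0}^n\gamma_m\wedge R_h^m=0
\end{equation}
for closed real $(n-m,n-m)$-forms $\gamma_m$. As in \cite{KS}, we call $h$ \emph{$Z$-positive} if
\begin{equation}\label{eq:Zpos}
S_h(\xi):=\sum_{m=1}^n\ \sum_{i+j=m-1}\ii\tr\big(\xi^*\wedge R_h^i\wedge\xi\wedge R_h^j\big)\wedge\gamma_m>0
\end{equation}
for every nonzero $\xi\in\Lambda^{0,1}\otimes\End E$ at every point. This is the subsolution condition of \cite{DMS}. It makes the equation elliptic and the symplectic form of the moment map picture K\"ahler. We call two metrics \emph{equivalent} if a holomorphic automorphism of $E$ carries one to the other. On a simple bundle this means that they are proportional.

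Our main result concerns quadratic equations. Fix a closed real $(1,1)$-form $\beta$ and a smooth positive volume form $\mu$, and consider
\begin{equation}\label{eq:main}
\Theta_h^2\wedge\omega^{n-2}=\mu\otimes\mathbf 1_E,\qquad \Theta_h:=R_h+\beta\otimes\mathbf 1_E.
\end{equation}
For $n=2$ this is the twisted vector bundle Monge-Amp\`ere equation. For $\beta=0$ it is the $2$-Hessian equation of Zhang and Zhang \cite{ZZ}.

\begin{theorem}\label{thm:main}
Let $E$ have rank two, and assume that
\begin{equation}\label{eq:top}
\big(\pi c_1(E)+[\beta]\big)^2\cdot[\omega]^{n-2}>0.
\end{equation}
Then any two solutions of \eqref{eq:main} are equivalent, and they have the same Chern connection.
\end{theorem}

There is no hypothesis on the curvature of the solutions, or on the automorphisms of $X$ or $E$. Neither \eqref{eq:top} nor the assumption on the rank can be dropped (Remarks \ref{rem:top} and \ref{rem:rank3}).

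\begin{cor}\label{cor:main}
Let $E$ have rank two.
\begin{enumerate}
\item If $n=2$, then any two $Z$-positive solutions of \eqref{eq:Z} are equivalent.
\item Suppose that $(4c_2(E)-c_1(E)^2)\cdot[\omega]^{n-2}\geq0$, as is the case when $E$ is slope semistable. If $n=2$, or if $n=3$ and $\cos\theta=0$, then any two solutions of \eqref{eq:dhym} are equivalent.
\end{enumerate}
\end{cor}

Theorem \ref{thm:main} follows from an inequality for the energy $\mathcal D$, which is determined up to a constant by
\begin{equation}\label{eq:dD}
\frac{d}{dt}\mathcal D(h_t)=\frac12\int_X\tr\Big(h_t^{-1}\dot h_t\big(\Theta_{h_t}^2\wedge\omega^{n-2}-\mu\otimes\mathbf 1_E\big)\Big).
\end{equation}
Put $\eta_h=\frac12\tr\Theta_h$, and call $h$ \emph{admissible} if $\eta_h\wedge\omega^{n-1}>0$ and $\eta_h^2\wedge\omega^{n-2}>0$. This is a condition on $\det h$ alone. On a surface it says that $\eta_h$ is K\"ahler. We shall see that under \eqref{eq:top} all solutions are admissible, possibly after passing to the dual bundle.

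\begin{theorem}\label{thm:energy}
Let $E$ have rank two, let $h_0$ be an admissible solution of \eqref{eq:main}, and let $\kappa>0$ be the minimum of $\mu/(\eta_{h_0}^2\wedge\omega^{n-2})$. If $h$ is any admissible metric and $\det h=e^{-2\phi}\det h_0$, then
\[
\mathcal D(h)-\mathcal D(h_0)\geq\frac{\kappa}{3}\int_X\ii\partial\phi\wedge\bar\partial\phi\wedge(2\eta_{h_0}+\eta_h)\wedge\omega^{n-2}\geq0.
\]
\end{theorem}

For arbitrary rank and dimension, $Z$-positivity does not give uniqueness.

\begin{theorem}\label{thm:counter}
Let $X\subset\mathbb P^8$ be a smooth quadric. There are a K\"ahler-Einstein metric on $X$ and a slope stable bundle $E$ of rank eight for which \eqref{eq:dhym} has two non-proportional solutions. Both are $Z$-positive, and for both of them $\Re\big(e^{-\ii\theta}(\omega\otimes\mathbf 1_E+\ii R_h)^7\big)$ is positive definite.
\end{theorem}

Donaldson's proof of uniqueness joins two metrics by a path $he^{tC}$. The second derivative of the energy along this path is a multiple of $\int_X S_{h_t}(\bar\partial C)$, and its sign is not known at intermediate times. We follow instead the strategy of Pingali and Yao \cite{PY} for the K\"ahler-Yang-Mills equations, which builds on the reduction by stages of \cite{AGGPY}. They solve the Hermitian-Einstein equation along Chen's $\epsilon$-geodesics \cite{Chen}, obtain approximate convexity from the Kobayashi-L\"ubke inequality, and let $\epsilon\to0$ in the energy without ever estimating the bundle metrics. Equation \eqref{eq:main} has no unknown K\"ahler metric. In rank two, however, it splits into a Hermitian-Einstein equation with respect to $\eta_h\wedge\omega^{n-2}$ and a scalar equation for $\eta_h$. The form $\eta_h$ can therefore play the role of that metric.

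Two further points are needed. First, when $n\geq3$ the form $\eta_h$ need not be K\"ahler. We replace Chen's equation by a $3$-Hessian equation on the product of $X$ with a thin cylinder, and we apply the Kobayashi-L\"ubke argument on this product. The error terms then turn out to be intersection numbers multiplied by $\epsilon$, so no estimate uniform in $\epsilon$ is required for the geodesics either. Second, the strict inequality comes from the positivity of $\mu$, which replaces the perturbation argument of \cite{PY}. The thin cylinder is borrowed from \cite{CY}, and geodesics of Hessian type were used for a uniqueness problem in conformal geometry by Gursky and Streets \cite{GS}.

The closest earlier results are the following. Pingali \cite{Pin} proved local uniqueness of positive solutions of the vector bundle Monge-Amp\`ere equation, and uniqueness within a vortex ansatz. Zhang and Zhang \cite{ZZ} introduced Donaldson-type functionals for the Hessian equations and studied uniqueness under positivity assumptions on the curvature. For rank two bundles on surfaces, stability and a Chern class inequality were derived from existence in \cite{Pin,KS}; the splitting that we use is implicit in the pointwise computation of \cite[Section 3.2]{Pin}. Solutions have been constructed near the large volume limit \cite{DMS} and by symmetry reduction \cite{CZ,COS,LS}, and the ellipticity of the equations is examined in \cite{BP,CG}. To our knowledge, none of these works proves global uniqueness for all $Z$-positive solutions in rank greater than one, or gives a $Z$-positive counterexample.

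One reason to care about uniqueness is the comparison of moduli spaces. Under the hypotheses of Theorem \ref{thm:main} or Corollary \ref{cor:main}, the map from gauge classes of solutions to isomorphism classes of holomorphic bundles is injective. By Theorem \ref{thm:counter} this map is not injective in general, so a Kobayashi-Hitchin correspondence for \eqref{eq:dhym} can be one-to-one only under some condition beyond $Z$-positivity. We do not decide uniqueness of $Z$-positive solutions in rank at least three on surfaces, or in rank two for equations of degree at least three.

\section{The energy functional}

Until Section \ref{sec:quadric} the bundle $E$ has rank two. Write $\Theta_h=\eta_h\otimes\mathbf 1_E+\Theta_h^\circ$ and $q_h=-\frac12\tr(\Theta_h^\circ)^2$. The forms $\eta_h$ and $q_h$ are closed, and they represent $\pi c_1(E)+[\beta]$ and $\pi^2(4c_2(E)-c_1(E)^2)$. In a unitary frame we have $\Theta_h^\circ=\sum_{a=1}^3f_a\mathbf s_a$, where the $f_a$ are real $(1,1)$-forms and the $\mathbf s_a$ are the Pauli matrices. The $f_a$ commute, while $\mathbf s_a\mathbf s_b+\mathbf s_b\mathbf s_a=2\delta_{ab}$. Hence
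\begin{equation}\label{eq:square}
q_h=-\sum_af_a^2,\qquad \Theta_h^2=(\eta_h^2-q_h)\otimes\mathbf 1_E+2\eta_h\wedge\Theta_h^\circ.
\end{equation}
Thus \eqref{eq:main} is equivalent to the system
\begin{equation}\label{eq:system}
\Theta_h^\circ\wedge\eta_h\wedge\omega^{n-2}=0,\qquad (\eta_h^2-q_h)\wedge\omega^{n-2}=\mu.
\end{equation}

We need some linear algebra. On a Hermitian vector space of dimension $d$ with fundamental form $\omega$, let $\Gamma_k(\omega)$ be the set of real $(1,1)$-forms $\Omega$ with $\Omega^j\wedge\omega^{d-j}>0$ for $1\leq j\leq k$. The following facts are standard consequences of G\aa rding's theory \cite{Ga}; see also \cite{Xiao}.
\begin{enumerate}
\item[(G1)] The cone $\Gamma_k(\omega)$ is convex. If $\Omega\in\Gamma_k(\omega)$ and $j\leq k-1$, then $\Omega^j\wedge\omega^{d-1-j}$ is a strictly positive $(d-1,d-1)$-form.
\item[(G2)] If $\Omega\in\Gamma_3(\omega)$, then the quadratic form $f\mapsto f^2\wedge\Omega\wedge\omega^{d-3}$ on real $(1,1)$-forms has exactly one positive eigenvalue.
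\end{enumerate}
For (G2), the cubic $s\mapsto(f+s\Omega)^3\wedge\omega^{d-3}$ has only real roots, and hence so does its derivative. This shows that the quadratic form is nonpositive on the orthogonal complement of $\Omega$. Note that $h$ is admissible exactly when $\eta_h\in\Gamma_2(\omega)$ everywhere.

\begin{lemma}\label{lem:admissible}
Assume \eqref{eq:top}. After replacing $(E,\beta)$ by $(E^*,-\beta)$ and every metric by its dual if necessary, all solutions of \eqref{eq:main} are admissible.
\end{lemma}

\begin{proof}
For a real $(1,1)$-form $f$ we have
\[
n(n-1)\,f^2\wedge\omega^{n-2}=\big((\Lambda_\omega f)^2-|f|^2\big)\,\omega^n,
\]
so this quadratic form is Lorentzian. Let $h$ be a solution, and let $U$ be the open set where $\eta_h^2\wedge\omega^{n-2}>0$. It is nonempty by \eqref{eq:top}. On $U$, the first equation of \eqref{eq:system} says that each $f_a$ is orthogonal to a vector of positive square. Hence $q_h\wedge\omega^{n-2}\geq0$ on $U$, and the second equation gives $\eta_h^2\wedge\omega^{n-2}\geq\mu$ there. So $U$ is closed, and $U=X$.

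It follows that $\Lambda_\omega\eta_h$ never vanishes. Its sign is that of $[\eta_h]\cdot[\omega]^{n-1}$, which does not depend on $h$. Dualising replaces $\Theta_h$ by $-\Theta_h^T$, which preserves \eqref{eq:main} and reverses this sign.
\end{proof}

Fix a metric $h_0$, and write $\eta_0$ and $q_0$ for $\eta_{h_0}$ and $q_{h_0}$. Let $\mathcal S$ be the space of metrics $k$ with $\det k=\det h_0$. Every metric is uniquely of the form $h=e^{-\phi}k$ with $k\in\mathcal S$, and then
\[
\eta_h=\eta_\phi:=\eta_0+\ddb\phi,\qquad\Theta_h^\circ=\Theta_k^\circ,\qquad q_h=q_k.
\]
Along a path in $\mathcal S$, the endomorphism $C=k^{-1}\dot k$ is trace-free and $\dot\Theta_k^\circ=\ii\bar\partial\partial_kC$. By the Bianchi identity, $\dot q_k=\ddb\tr(C\Theta_k^\circ)$. For $k=h_0e^C\in\mathcal S$ define
\[
b(k)=\int_0^1\tr\big(C\,\Theta^\circ_{h_0e^{rC}}\big)\,dr,\qquad\text{so that}\qquad\ddb\, b(k)=q_k-q_0.
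\]
This is a Bott-Chern form. Along any path in $\mathcal S$, its derivative equals $\tr(k^{-1}\dot k\,\Theta_k^\circ)$ modulo the images of $\partial$ and $\bar\partial$ \cite{BC,Don}. For a closed $(n-1,n-1)$-form $\Psi$, put $\mathcal M_\Psi(k)=\int_Xb(k)\wedge\Psi$. Finally, set $\Psi_\phi=\eta_\phi\wedge\omega^{n-2}$ and
\begin{align*}
\mathcal E(\phi)&=\frac13\int_X\phi\,(\eta_0^2+\eta_0\wedge\eta_\phi+\eta_\phi^2)\wedge\omega^{n-2},\\
\widetilde{\mathcal Y}(\phi,k)&=\int_X\phi\,q_0\wedge\omega^{n-2}+\mathcal M_{\Psi_\phi}(k).
\end{align*}

\begin{prop}\label{prop:formula}
The functional
\begin{equation}\label{eq:D}
\mathcal D(e^{-\phi}k)=\int_X\phi\,\mu-\mathcal E(\phi)+\widetilde{\mathcal Y}(\phi,k)
\end{equation}
satisfies \eqref{eq:dD} and vanishes at $h_0$.
\end{prop}

\begin{proof}
Integration by parts gives $\frac{d}{dt}\mathcal E=\int_X\dot\phi\,\eta_\phi^2\wedge\omega^{n-2}$ and
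\begin{equation}\label{eq:dY}
\frac{d}{dt}\widetilde{\mathcal Y}=\int_X\dot\phi\,q_k\wedge\omega^{n-2}+\int_X\tr(C\Theta_k^\circ)\wedge\Psi_\phi,\qquad C=k^{-1}\dot k.
\end{equation}
On the other hand, $h^{-1}\dot h=-\dot\phi\,\mathbf 1_E+C$. By \eqref{eq:square}, the right side of \eqref{eq:dD} is
\[
\int_X\dot\phi\,\big(\mu+(q_k-\eta_\phi^2)\wedge\omega^{n-2}\big)+\int_X\tr(C\Theta_k^\circ)\wedge\Psi_\phi,
\]
which is the derivative of \eqref{eq:D}.
\end{proof}

In particular, a different choice of $h_0$ changes \eqref{eq:D} by a constant.

\subsection{Second derivative of the energy}

Let $\Sigma=[0,1]\times S^1$, with complex coordinate $w$ and $t=\Re w$. Put $\tau=\frac14\ii\,dw\wedge d\bar w$, so that $\ddb g=g''\tau$ for a function $g(t)$. Let $M=X\times\Sigma$, with projection $p:M\to\Sigma$. A smooth path $(\phi_t,k_t)$ defines a function $\Phi$ on $M$ and a metric $\tilde k$ on the pull-back of $E$. We write
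\[
\Omega=\eta_0+\ddb\Phi,\qquad Q=q_{\tilde k}
\]
for the resulting forms on $M$. They restrict to $\eta_{\phi_t}$ and $q_{k_t}$ on the fibres of $p$.

\begin{lemma}\label{lem:second}
Along any smooth path,
\[
\frac{d^2\mathcal E}{dt^2}\,\tau=\frac13\,p_*\big(\Omega^3\wedge\omega^{n-2}\big),\qquad
\frac{d^2\widetilde{\mathcal Y}}{dt^2}\,\tau=p_*\big(Q\wedge\Omega\wedge\omega^{n-2}\big).
\]
\end{lemma}

\begin{proof}
The formula for $b$ is local and commutes with restriction to fibres. Hence
\[
\widetilde{\mathcal Y}(\phi_t,k_t)=p_*\big((\Phi\,q_0+b(\tilde k)\wedge\Omega)\wedge\omega^{n-2}\big),
\]
and $\ddb\,b(\tilde k)=Q-q_0$ on $M$. Since $p_*$ commutes with $\ddb$,
\[
\frac{d^2\widetilde{\mathcal Y}}{dt^2}\,\tau=p_*\Big(\big((\Omega-\eta_0)\wedge q_0+(Q-q_0)\wedge\Omega\big)\wedge\omega^{n-2}\Big).
\]
The form $\eta_0\wedge q_0\wedge\omega^{n-2}$ is pulled back from $X$, so it vanishes for degree reasons. This proves the second formula. The same computation for $\mathcal E$ gives $\frac13p_*((\Omega^3-\eta_0^3)\wedge\omega^{n-2})$, and $\eta_0^3\wedge\omega^{n-2}=0$.
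\end{proof}

For $\epsilon>0$, equip $M$ with the K\"ahler form $\omega_\epsilon=\omega+\epsilon\tau$. The next lemma is a Kobayashi-L\"ubke inequality on $M$ that needs the Hermitian-Einstein condition only along the fibres. It may be viewed as a pointwise analogue of the relative Bogomolov inequality \cite{Mor}.

\begin{lemma}\label{lem:KL}
Suppose that $\Omega\in\Gamma_3(\omega_\epsilon)$ on $M$. Then $\eta_{\phi_t}\in\Gamma_2(\omega)$ for all $t$. If moreover $\Theta^\circ_{k_t}\wedge\Psi_{\phi_t}=0$ for all $t$, then
\[
Q\wedge\Omega\wedge\omega_\epsilon^{n-2}\geq0.
\]
\end{lemma}

\begin{proof}
By (G1), for $j=1,2$ we have
\[
\eta_{\phi_t}^j\wedge\omega^{n-j}\wedge\tau=\Omega^j\wedge\omega_\epsilon^{n-j}\wedge\tau>0.
\]
This is the first claim. At a point of $M$, let
\[
L(f,g)=f\wedge g\wedge\Omega\wedge\omega_\epsilon^{n-2}/\omega_\epsilon^{n+1}.
\]
Then $L(\tau,\tau)=0$, and $L(\tau,\omega_\epsilon)>0$ by the case $j=1$.

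Write $\Theta^\circ_{\tilde k}=\sum_af_a\mathbf s_a$, where now the $f_a$ are forms on $M$. The fibrewise equation says that $L(f_a,\tau)=0$. Suppose that $L(f_a,f_a)>0$. The Gram determinant of $f_a$ and $\tau+s\omega_\epsilon$ equals $2sL(f_a,f_a)L(\tau,\omega_\epsilon)+O(s^2)$, which is positive for small $s>0$. So $L$ is positive definite on a plane, contrary to (G2). Hence $L(f_a,f_a)\leq0$, and the lemma follows from $Q=-\sum_af_a^2$.
\end{proof}

\subsection{The reduced energy and a non-local Hessian equation}

We first recall Donaldson's convexity argument \cite{Don}.

\begin{lemma}\label{lem:donaldson}
Let $\Psi$ be a closed, strictly positive $(n-1,n-1)$-form, and let $k\in\mathcal S$ satisfy $\Theta_k^\circ\wedge\Psi=0$. Then $k$ minimises $\mathcal M_\Psi$ on $\mathcal S$. Any other solution in $\mathcal S$ is equivalent to $k$ and has the same Chern connection.
\end{lemma}

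\begin{proof}
Any element of $\mathcal S$ is the endpoint of a path $k_t=ke^{tC}$, $0\leq t\leq1$, with $C$ trace-free and self-adjoint. Along this path
\[
\frac{d\mathcal M_\Psi}{dt}=\int_X\tr(C\Theta^\circ_{k_t})\wedge\Psi,\qquad
\frac{d^2\mathcal M_\Psi}{dt^2}=\int_X\ii\tr(\partial_{k_t}C\wedge\bar\partial C)\wedge\Psi\geq0.
\]
The first derivative vanishes at $t=0$, so $k$ is a minimiser. If it also vanishes at $t=1$, then $\bar\partial C=0$. Being self-adjoint, $C$ is then parallel. So the two connections agree, and $k_1$ is the pull-back of $k$ by $e^{C/2}$.
\end{proof}

From here to the end of the proof of Theorem \ref{thm:energy}, let $h_0$ be an admissible solution of \eqref{eq:main}. Put
\[
\mathcal H=\{\phi\in C^\infty(X,\mathbb R):\eta_\phi\in\Gamma_2(\omega)\}.
\]
This is a convex set containing $0$. For $\phi\in\mathcal H$, the form $\Psi_\phi$ is closed and strictly positive by (G1).

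\begin{lemma}\label{lem:HE}
For every smooth path $\phi_t$ in $\mathcal H$ there is a smooth path $k_t$ in $\mathcal S$ with $\Theta^\circ_{k_t}\wedge\Psi_{\phi_t}=0$.
\end{lemma}

\begin{proof}
Each $\Psi_\phi$ is the $(n-1)$-st power of a Hermitian metric \cite{Mi}. This metric is balanced, and in particular Gauduchon. For a Gauduchon metric, a bundle admits a Hermitian-Einstein metric if and only if it is slope polystable \cite{LY,LT}. A metric $k$ satisfies $\Theta_k^\circ\wedge\Psi_\phi=0$ if and only if it is conformal to a Hermitian-Einstein metric.

The class of $\Psi_\phi$ does not depend on $\phi$, so neither do slopes. By \eqref{eq:system} we have $\Theta_{h_0}^\circ\wedge\Psi_0=0$. Hence $E$ is either stable or a sum of two line bundles of equal degree, and a solution $k\in\mathcal S$ exists for each $\phi\in\mathcal H$.

Suppose that $E$ is stable. It is then simple, and the solution $k_t\in\mathcal S$ is unique by Lemma \ref{lem:donaldson}. Fix $t_0$, put $k=k_{t_0}$, and consider the map
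\[
(t,C)\longmapsto e^{C/2}\,\frac{\Theta^\circ_{ke^C}\wedge\Psi_{\phi_t}}{\omega^n}\,e^{-C/2}
\]
on H\"older spaces of trace-free $k$-self-adjoint endomorphisms. Its derivative in $C$ at $(t_0,0)$ is $C\mapsto\ii\bar\partial\partial_kC\wedge\Psi_{\phi_{t_0}}/\omega^n$. This operator is elliptic and formally self-adjoint. Its kernel consists of trace-free holomorphic endomorphisms, so it is zero. The implicit function theorem, applied in each $C^{m,\alpha}$, shows that $k_t$ is a smooth path.

If $E$ is a sum of two line bundles, fix a diagonal metric $k\in\mathcal S$. Then $\Theta_k^\circ=f\mathbf s_3$, where $\mathbf s_3=\operatorname{diag}(1,-1)$, and $\int_Xf\wedge\Psi_{\phi_t}=0$. For $k_t=ke^{u_t\mathbf s_3}$ the equation becomes $\ddb u_t\wedge\Psi_{\phi_t}=f\wedge\Psi_{\phi_t}$. This linear equation has a unique solution of mean zero, which depends smoothly on $t$.
\end{proof}

Define $\mathcal Y(\phi)=\min_{k\in\mathcal S}\widetilde{\mathcal Y}(\phi,k)$ for $\phi\in\mathcal H$. By the last two lemmas, the minimum is attained at any solution $k$ of $\Theta^\circ_k\wedge\Psi_\phi=0$, and the form $q^\phi:=q_k$ does not depend on the choice of solution. In particular $\mathcal Y(0)=0$ and $q^0=q_0$. Along a smooth path in $\mathcal H$ the function $\mathcal Y(\phi_t)=\widetilde{\mathcal Y}(\phi_t,k_t)$ is smooth, and \eqref{eq:dY} gives
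\begin{equation}\label{eq:dYred}
\frac{d}{dt}\mathcal Y(\phi_t)=\int_X\dot\phi_t\,q^{\phi_t}\wedge\omega^{n-2}.
\end{equation}
The \emph{reduced energy} is
\[
\mathcal D_{\mathrm{red}}(\phi)=\min_{k\in\mathcal S}\mathcal D(e^{-\phi}k)=\int_X\phi\,\mu-\mathcal E(\phi)+\mathcal Y(\phi).
\]
Its critical points are the solutions of the non-local Hessian equation
\[
\eta_\phi^2\wedge\omega^{n-2}=\mu+q^\phi\wedge\omega^{n-2}.
\]

To construct paths along which $\mathcal D_{\mathrm{red}}$ is almost convex, we use the following theorem of Collins and Picard \cite[Theorem 1.1]{CP}, stated here for zero boundary data. \emph{Let $(M,\alpha)$ be a compact Hermitian manifold with smooth boundary, of dimension $d$. Let $\chi$ be a smooth form in $\Gamma_k(\alpha)$, and let $\psi>0$ be a smooth function with $\chi^k\wedge\alpha^{d-k}\geq\psi\,\alpha^d$. Then there is a unique function $u$, smooth up to the boundary and zero on it, such that $\chi+\ddb u\in\Gamma_k(\alpha)$ and $(\chi+\ddb u)^k\wedge\alpha^{d-k}=\psi\,\alpha^d$.}

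\begin{lemma}\label{lem:geodesic}
Let $\phi\in\mathcal H$ and $\epsilon>0$. There is a smooth path $\phi_t$ in $\mathcal H$ from $0$ to $\phi$ such that
\begin{equation}\label{eq:geodesic}
\Omega\in\Gamma_3(\omega_\epsilon),\qquad\Omega^3\wedge\omega_\epsilon^{n-2}=\omega_\epsilon^{n+1}=(n+1)\,\epsilon\,\omega^n\wedge\tau.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi_0=\eta_0+\ddb(t\phi)$ on $M$, and let
\[
\chi=\chi_0+A\,\ddb\big(t(t-1)\big)=\chi_0+2A\tau.
\]
For $j=1,2,3$,
\[
\chi^j\wedge\omega_\epsilon^{n+1-j}=\chi_0^j\wedge\omega_\epsilon^{n+1-j}+2jA\,\eta_{t\phi}^{j-1}\wedge\omega^{n+1-j}\wedge\tau.
\]
Since $t\phi\in\mathcal H$, the coefficient of $A$ is strictly positive. So for large $A$ we have $\chi\in\Gamma_3(\omega_\epsilon)$ and $\chi^3\wedge\omega_\epsilon^{n-2}\geq\omega_\epsilon^{n+1}$. The theorem of Collins and Picard, with $k=3$ and $\psi=1$, provides a function $u$. It is $S^1$-invariant by uniqueness. Then $\Phi=t\phi+At(t-1)+u$ solves \eqref{eq:geodesic}, and the corresponding path lies in $\mathcal H$ by Lemma \ref{lem:KL}.
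\end{proof}

We call this path an \emph{$\epsilon$-geodesic}. When $n=2$ it is Chen's $\epsilon$-geodesic \cite{Chen} in the K\"ahler class $[\eta_0]$, up to a rescaling of $\epsilon$.

\begin{theorem}\label{thm:convex}
There is a constant $K$, depending only on $n$ and the classes $[\omega]$, $[\eta_0]$, $[q_0]$, such that along every $\epsilon$-geodesic
\[
\Big|\frac{d^2}{dt^2}\mathcal E(\phi_t)\Big|\leq K\epsilon,\qquad
\frac{d^2}{dt^2}\mathcal Y(\phi_t)\geq-K\epsilon,\qquad
\int_X\max(-\ddot\phi_t,0)\,\omega^n\leq K\epsilon.
\]
\end{theorem}

\begin{proof}
We have $\omega^{n-2}=\omega_\epsilon^{n-2}-(n-2)\,\epsilon\,\omega^{n-3}\wedge\tau$, where the last term is absent if $n=2$. Lemma \ref{lem:second} and \eqref{eq:geodesic} give
\[
3\,\frac{d^2}{dt^2}\mathcal E(\phi_t)=(n+1)\,\epsilon\int_X\omega^n-(n-2)\,\epsilon\int_X\eta_{\phi_t}^3\wedge\omega^{n-3}.
\]
Choose $k_t$ by Lemma \ref{lem:HE}, so that $\mathcal Y(\phi_t)=\widetilde{\mathcal Y}(\phi_t,k_t)$. Lemmas \ref{lem:second} and \ref{lem:KL} give
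\[
\frac{d^2}{dt^2}\mathcal Y(\phi_t)\geq-(n-2)\,\epsilon\int_Xq_{k_t}\wedge\eta_{\phi_t}\wedge\omega^{n-3}.
\]
Finally,
\[
0<\Omega\wedge\omega_\epsilon^n=\big(\ddot\phi_t\,\omega^n+n\epsilon\,\eta_{\phi_t}\wedge\omega^{n-1}\big)\wedge\tau.
\]
Since $\eta_{\phi_t}\wedge\omega^{n-1}>0$, it follows that
\[
\int_X\max(-\ddot\phi_t,0)\,\omega^n\leq n\epsilon\int_X\eta_{\phi_t}\wedge\omega^{n-1}.
\]
In all three estimates, the integrals on the right depend only on cohomology classes.
\end{proof}

\subsection{Uniqueness via $\epsilon$-geodesics}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Write $h=e^{-\phi}k$, so that $\phi\in\mathcal H$ and $\mathcal D(h)-\mathcal D(h_0)\geq\mathcal D_{\mathrm{red}}(\phi)$. Put $\nu=\eta_0^2\wedge\omega^{n-2}$. Integration by parts gives
\[
J(\phi):=\int_X\phi\,\nu-\mathcal E(\phi)=\frac13\int_X\ii\partial\phi\wedge\bar\partial\phi\wedge(2\eta_0+\eta_\phi)\wedge\omega^{n-2},
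\]
which is nonnegative by (G1). We must show that $\mathcal D_{\mathrm{red}}(\phi)\geq\kappa J(\phi)$.

Let $\phi_t$ be the $\epsilon$-geodesic from $0$ to $\phi$, and let $v_\epsilon$ be its initial velocity. By Taylor's formula, \eqref{eq:dYred} and Theorem \ref{thm:convex},
\begin{equation}\label{eq:taylor}
\Big|\mathcal E(\phi)-\int_Xv_\epsilon\,\nu\Big|\leq K\epsilon,\qquad
\mathcal Y(\phi)\geq\int_Xv_\epsilon\,q_0\wedge\omega^{n-2}-K\epsilon.
\end{equation}
Since $h_0$ is a solution, $\nu-q_0\wedge\omega^{n-2}=\mu$. Therefore
\begin{equation}\label{eq:step1}
\mathcal D_{\mathrm{red}}(\phi)\geq\int_X(\phi-v_\epsilon)\,\mu-2K\epsilon.
\end{equation}
Now $\phi-v_\epsilon=\int_0^1(1-t)\ddot\phi_t\,dt$. By Theorem \ref{thm:convex}, the negative part of this function has integral at most $K\epsilon$ against $\omega^n$. We also have $0\leq\mu-\kappa\nu\leq K'\omega^n$, with $K'=\max_X\mu/\omega^n$. Using \eqref{eq:taylor} once more,
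\[
\int_X(\phi-v_\epsilon)\,\mu\geq\kappa\int_X(\phi-v_\epsilon)\,\nu-KK'\epsilon\geq\kappa J(\phi)-(\kappa+K')K\epsilon.
\]
Combine this with \eqref{eq:step1} and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The conclusion is unchanged by dualising. By Lemma \ref{lem:admissible} we may therefore assume that the two solutions $h_0$ and $h_1=e^{-\phi}k$ are admissible. Theorem \ref{thm:energy}, applied to each of them in turn, gives
\[
0\geq\mathcal D(h_1)-\mathcal D(h_0)\geq\kappa J(\phi)\geq0.
\]
As $(2\eta_0+\eta_\phi)\wedge\omega^{n-2}$ is strictly positive, $\phi$ is constant. Hence $\eta_{h_1}=\eta_0$, and by \eqref{eq:system} both $h_0$ and $k$ solve $\Theta^\circ\wedge\Psi_0=0$. Lemma \ref{lem:donaldson} completes the proof.
\end{proof}

\begin{cor}
In the situation of Theorem \ref{thm:main}, suppose that $E$ is simple and that a compact group acts holomorphically on $(X,E)$, preserving $\omega$, $\beta$ and $\mu$. Then every solution of \eqref{eq:main} is invariant.
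\end{cor}

\begin{proof}
The group multiplies a solution by a continuous character with values in $\mathbb R_{>0}$. Such a character of a compact group is trivial.
\end{proof}

For these bundles, then, restricting to invariant metrics loses no solutions.

\begin{remark}\label{rem:top}
Theorem \ref{thm:main} is false without \eqref{eq:top}. Let $n=2$, let $L$ be a line bundle with a metric of curvature $R=\omega$, and take $E=L\oplus L^{-1}$, $\beta=0$, $\mu=\omega^2$. The direct sum metric $h_0$ is a solution with $\eta_0=0$. On $\mathcal S$, the system \eqref{eq:system} reduces to the single equation $-q_k=\omega^2$. Write $k=h_0\exp(u\mathbf s_3+C)$ with $C$ off-diagonal. The linearisation in $u$ at $h_0$ is $-2\ddb u\wedge\omega$, which is invertible between spaces of mean zero. By the implicit function theorem and elliptic regularity, every small smooth $C$ gives a smooth solution. This family is infinite-dimensional, while $\operatorname{Aut}(E)$ is finite-dimensional.
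\end{remark}

\subsection{The dHYM and $Z$-critical equations}

On a surface, \eqref{eq:Z} is brought to the form \eqref{eq:main} by completing the square \cite{JY,KS}. It remains to see that $Z$-positivity forces the right side to be positive. Related pointwise computations appear in \cite{BP}.

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) Here $\gamma_2$ is a constant. If $\gamma_2=0$, then $Z$-positivity says that $\gamma_1$ is K\"ahler. For two solutions $h_0$ and $e^{-\phi}k$, the trace of the equation gives $\ddb\phi\wedge\gamma_1=0$, so $\phi$ is constant. Lemma \ref{lem:donaldson} with $\Psi=\gamma_1$ then applies.

If $\gamma_2\neq0$, put $\beta=\gamma_1/(2\gamma_2)$ and $\mu=\beta^2-\gamma_0/\gamma_2$. The equation becomes $\Theta_h^2=\mu\otimes\mathbf 1_E$, and a solution satisfies \eqref{eq:system} whatever the sign of $\mu$. For $\xi=\zeta\,\mathbf 1_E+\sum_a\zeta_a\mathbf s_a$, with scalar $(0,1)$-forms $\zeta$ and $\zeta_a$, we compute
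\[
\frac{S_h(\xi)}{4\gamma_2}=\ii\,\bar\zeta\wedge\Big(\eta_h\wedge\zeta+\sum_af_a\wedge\zeta_a\Big)+\sum_a\ii\,\bar\zeta_a\wedge\big(\eta_h\wedge\zeta_a+f_a\wedge\zeta\big).
\]
Let $h$ be a $Z$-positive solution. Taking $\zeta_a=0$ shows that $\gamma_2\eta_h$ is K\"ahler, so \eqref{eq:top} holds.

Next fix $\zeta\neq0$, and define $\zeta_a$ by $\eta_h\wedge\zeta_a=-f_a\wedge\zeta$. Since $f_a\wedge\eta_h=0$, the eigenvalues of $f_a$ with respect to $\eta_h$ are $\pm r_a$ for some $r_a$. Diagonalising $f_a$, we find $f_a\wedge\zeta_a=-r_a^2\,\eta_h\wedge\zeta$ and $f_a^2=-r_a^2\,\eta_h^2$. Hence
\[
0<S_h(\xi)=4\Big(1-\sum_ar_a^2\Big)\ii\,\bar\zeta\wedge\zeta\wedge\gamma_2\eta_h,\qquad\mu=\Big(1-\sum_ar_a^2\Big)\eta_h^2.
\]
So $\mu>0$, and Theorem \ref{thm:main} applies.

(2) If $n=2$ and $\sin\theta=0$, then \eqref{eq:dhym} reads $R_h\wedge\omega=0$, which was treated above. If $n=2$ and $\sin\theta\neq0$, it is \eqref{eq:main} with $\beta=\cot\theta\,\omega$ and $\mu=\omega^2/\sin^2\theta$. If $n=3$ and $\cos\theta=0$, it is \eqref{eq:main} with $\beta=0$ and $\mu=\omega^3/3$. In the last two cases, \eqref{eq:system} and the hypothesis give
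\[
\int_X\eta_h^2\wedge\omega^{n-2}=\int_X\mu+\pi^2\big(4c_2(E)-c_1(E)^2\big)\cdot[\omega]^{n-2}>0
\]
for any solution $h$. So Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Non-uniqueness in higher rank}\label{sec:quadric}

Let $X\subset\mathbb P^{n+1}$ be the quadric $2Z_0Z_{n+1}+Z_1^2+\dots+Z_n^2=0$, and let $\omega$ be the restriction of $\ddb\log|Z|^2$. Holomorphic isometries act transitively on $X$, so we compute at $[1:0:\dots:0]$. Near this point $\omega$ has the potential
\[
\log\Big(1+|z|^2+\tfrac14\big|\textstyle\sum_jz_j^2\big|^2\Big)=|z|^2-\tfrac12|z|^4+\tfrac14\big|\textstyle\sum_jz_j^2\big|^2+O(|z|^6).
\]
At $z=0$ the curvature of the corresponding metric $g$ on $TX$ is therefore
\[
R_g=\omega\,\mathbf 1+N-N',\qquad N_{jk}=\ii\,dz_j\wedge d\bar z_k,\qquad N'_{jk}=N_{kj}.
\]
In particular $g$ is K\"ahler-Einstein. One checks directly that
\begin{gather*}
N^2=-\omega N,\qquad N'^2=-\omega N',\qquad NN'=N'N=0,\\
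\omega^{n-1}N=\omega^{n-1}N'=\tfrac1n\,\omega^n\,\mathbf 1.
\end{gather*}

Let $0\to\mathcal O_X\to E\to TX\to0$ be the extension defined by the K\"ahler class, which was studied by Tian \cite{Tian}. As a smooth bundle $E=\mathcal O_X\oplus TX$, and
\[
\bar\partial_E(f,v)=\big(\bar\partial f+\alpha(v),\,\bar\partial v\big),\qquad\alpha(v)=\sum g_{j\bar k}\,v_j\,d\bar z_k.
\]
For $\lambda>0$, let $h_\lambda=\lambda\oplus g$. The form $\alpha$ is parallel, and its adjoint at $z=0$ is the column $\lambda(dz_j)_j$. So the curvature is block diagonal:
\[
R_{h_\lambda}=\begin{pmatrix}\lambda\omega&0\\0&T\end{pmatrix},\qquad T=R_g-\lambda N=\omega\,\mathbf 1+(1-\lambda)N-N'.
\]
By induction,
\begin{equation}\label{eq:powers}
T^m=\omega^m\,\mathbf 1+(1-\lambda^m)\,\omega^{m-1}N+(1-2^m)\,\omega^{m-1}N'.
\end{equation}
Hence, for every polynomial $P(u)=\sum_{m\leq n}p_mu^m$,
\begin{equation}\label{eq:P}
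\sum_mp_m\,\omega^{n-m}\wedge R_{h_\lambda}^m=
\begin{pmatrix}P(\lambda)&0\\0&\frac1n\big((n+2)P(1)-P(2)-P(\lambda)\big)\mathbf 1\end{pmatrix}\omega^n.
\end{equation}

\begin{lemma}\label{lem:stable}
The bundle $E$ is slope stable.
\end{lemma}

\begin{proof}
Take $\lambda=n/(n+1)$ and $P(u)=u-\lambda$. By \eqref{eq:P}, the metric $h_\lambda$ is Hermitian-Einstein. So $E$ is polystable, and every holomorphic endomorphism is parallel and commutes with the curvature.

Let $e_{jk}$ be the elementary matrices in $\End(TX)$. For $j\neq k$, the curvature has the component $(1-\lambda)e_{jk}-e_{kj}$. Since $0<\lambda<1$, these components span all the $e_{jk}$ with $j\neq k$, so they generate the algebra $\End(TX)$. A holomorphic endomorphism is therefore block diagonal with scalar blocks. The two scalars agree because $\alpha\neq0$. Thus $E$ is simple, and hence stable.
\end{proof}

\begin{remark}\label{rem:rank3}
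Take $n=2$ and $P(u)=(u-3)^2-5$, so that $P(2)=4P(1)$. By \eqref{eq:P}, both metrics $h_{3\pm\sqrt5}$ solve \eqref{eq:main} with $\beta=-3\omega$ and $\mu=5\omega^2$. Here $E$ is stable of rank three, and $\tr\Theta_h=-7\omega$ has positive square. So Theorem \ref{thm:main} does not extend to rank three. These two solutions are not both $Z$-positive, since $P'$ has opposite signs at the two roots.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $n=7$, and consider \eqref{eq:dhym} for the K\"ahler form $\rho\omega$, with $\rho>0$ small.

\emph{Step 1: two solutions.} Put
\[
W=(2-\ii\rho)^7-9(1-\ii\rho)^7=119-385\ii\rho+O(\rho^2).
\]
Apply \eqref{eq:P} to the polynomial $(\rho+\ii u)^7$ and take the trace. This shows that $\theta$ is the argument of $-(\ii)^7W$. So $e^{-\ii\theta}(\rho+\ii u)^7$ is a positive multiple of $-\overline W(u-\ii\rho)^7$. Up to a positive factor, \eqref{eq:dhym} is therefore \eqref{eq:Z} with $\gamma_m=p_m\omega^{7-m}$, where
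\[
P(u)=\sum_mp_mu^m=\frac1{7\rho}\Im\big(W(u+\ii\rho)^7\big).
\]
We have $9P(1)-P(2)=-\frac1{7\rho}\Im|W|^2=0$. By \eqref{eq:P}, the metric $h_\lambda$ is a solution whenever $P(\lambda)=0$. As $\rho\to0$, the polynomial $P$ converges to
\[
P_0(u)=119u^6-55u^7,\qquad P_0(1)=64,\qquad P_0(2)=576.
\]
If $u=\rho\cot\vartheta$ with $0<\vartheta<\pi$, then $P(u)$ is a positive function times $\sin(7\vartheta+\arg W)$. Here $\arg W=O(\rho)$. So for small $\rho$ the numbers
\[
\lambda=\rho\cot\frac{\pi-\arg W}{7}\qquad\text{and}\qquad\lambda=\rho\cot\frac{3\pi-\arg W}{7}
\]
are distinct positive roots of $P$. Each is comparable to $\rho$ and satisfies $0<P'(\lambda)=O(\rho^5)$. The two metrics $h_\lambda$ are not proportional. From now on, $\lambda$ denotes either root.

The real part in the statement corresponds to $\widetilde P(u)=-\Re\big(W(u+\ii\rho)^7\big)$. We have $0<\widetilde P(\lambda)=O(\rho^7)$ and $9\widetilde P(1)-\widetilde P(2)=|W|^2$. By \eqref{eq:P}, this real part is positive definite for small $\rho$.

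It remains to prove \eqref{eq:Zpos}. As the curvature is block diagonal, $S=S_{h_\lambda}$ is the direct sum of its restrictions to the four blocks of $\End E$. We use unitary frames and divide top forms by $\omega^n/n!$. We write
\[
P[u,v]=\sum_mp_m\sum_{i+j=m-1}u^iv^j
\]
for the divided difference of $P$. All terms are evaluated with the identity
\begin{equation}\label{eq:det}
\bigwedge_{r=1}^s\big(\ii\,dz_{a_r}\wedge d\bar z_{b_r}\big)\wedge\omega^{n-s}=(n-s)!\,\det\big(\delta_{a_rb_{r'}}\big)\,\frac{\omega^n}{n!}.
\end{equation}

\emph{Step 2: the blocks involving $\mathcal O_X$.} On $\End(\mathcal O_X)$ we have $S(\xi)=6!\,P'(\lambda)|\xi|^2$, which is positive.

On $\Hom(\mathcal O_X,TX)$, write $\xi_j=\sum_l\xi_{jl}\,d\bar z_l$ and $G_u=P[u,\lambda]$. By \eqref{eq:powers} and \eqref{eq:det},
\[
\frac{S(\xi)}{5!}=6G_1|\xi|^2+(G_1-G_\lambda)\big(|\xi|^2-\langle\xi^T,\xi\rangle\big)+(G_1-G_2)\big(|\xi|^2-|\tr\xi|^2\big).
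\]
The eigenvalues on scalar, trace-free symmetric, and skew matrices are
\[
6G_2,\qquad7G_1-G_2,\qquad9G_1-G_2-2G_\lambda.
\]
On $\Hom(TX,\mathcal O_X)$ the roles of $N$ and $N'$ are exchanged, and the eigenvalues are
\[
6G_\lambda,\qquad7G_1-G_\lambda,\qquad9G_1-2G_2-G_\lambda.
\]
Now $G_1=P(1)/(1-\lambda)\to64$ and $G_2=9P(1)/(2-\lambda)\to288$, while $G_\lambda=P'(\lambda)$ is positive and tends to $0$. So the first five eigenvalues are positive for small $\rho$. The last one equals
\[
\frac{9P(1)\,\lambda}{(1-\lambda)(2-\lambda)}-P'(\lambda).
\]
It is also positive, because $\lambda$ is comparable to $\rho$ and $P'(\lambda)=O(\rho^5)$.

\emph{Step 3: the block $\End(TX)$.} On this block $S$ depends continuously on $P$ and $\lambda$. It therefore suffices to show that it is positive definite for $P=P_0$ and $\lambda=0$. Write $\xi_{jk}=\sum_l\xi_{jkl}\,d\bar z_l$, and define the three traces
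\[
x_k=\sum_j\xi_{jkj},\qquad y_j=\sum_k\xi_{jkk},\qquad v_l=\sum_j\xi_{jjl}.
\]
Let $s_{ab}$ exchange the $a$-th and $b$-th indices, and put $d_{ab}=|\xi|^2-\langle s_{ab}\xi,\xi\rangle$, so that $0\leq d_{ab}\leq2|\xi|^2$. Let $\Alt$ be the orthogonal projection onto alternating tensors.

For $A,B\in\{\mathbf 1,N,N'\}$, let $(A,B)$ denote $\ii\tr(\xi^*A\,\xi B)$, multiplied by the power of $\omega$ that makes it a top form. Formula \eqref{eq:det} gives
\begin{gather*}
(\mathbf 1,\mathbf 1)=6!\,|\xi|^2,\\
(N,\mathbf 1)+(\mathbf 1,N)=5!\,\big(d_{13}+|\xi|^2-|y|^2\big),\\
(N',\mathbf 1)+(\mathbf 1,N')=5!\,\big(|\xi|^2-|x|^2+d_{23}\big),\\
(N,N)=4!\,\big(d_{13}-|y-v|^2\big),\\
(N',N')=4!\,\big(d_{23}-|x-v|^2\big),\\
(N,N')+(N',N)=4!\,\big(6|\Alt\xi|^2+d_{12}-|x-y|^2\big).
\end{gather*}
The divided differences of $P_0$ are
\begin{gather*}
P_0[0,0]=0,\qquad P_0[0,1]=64,\qquad P_0[0,2]=288,\\
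P_0[1,1]=329,\qquad P_0[1,2]=512,\qquad P_0[2,2]=-1792.
\end{gather*}
By \eqref{eq:powers}, the six expressions above occur in $S$ with the respective coefficients
\begin{gather*}
329,\qquad329-64=265,\qquad329-512=-183,\qquad329-2\cdot64+0=201,\\
329-2\cdot512-1792=-2487,\qquad329-64-512+288=41.
\end{gather*}
Therefore
\begin{align*}
\frac{S(\xi)}{4!}={}&10280|\xi|^2+1526\,d_{13}-3402\,d_{23}+41\,d_{12}+246|\Alt\xi|^2\\
&-1325|y|^2+915|x|^2-201|y-v|^2+2487|x-v|^2-41|x-y|^2.
\end{align*}

The space of tensors is the orthogonal sum of the subspace $x=y=v=0$ and the subspace of tensors $\xi_{jkl}=a_k\delta_{jl}+b_j\delta_{kl}+c_l\delta_{jk}$. Both are invariant under permutations of the indices, so they are also orthogonal for $S$. On the first subspace,
\[
S(\xi)/4!\geq(10280-2\cdot3402)\,|\xi|^2=3476\,|\xi|^2.
\]
On the second, $\Alt\xi=0$, $y-v=6(b-c)$ and $d_{13}=6|b-c|^2$. So $|y-v|^2=6d_{13}$, and likewise $|x-v|^2=6d_{23}$ and $|x-y|^2=6d_{12}$. Also $|y|^2\leq7|\xi|^2$ by the Cauchy-Schwarz inequality. Hence
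\begin{align*}
S(\xi)/4!&=10280|\xi|^2+320\,d_{13}+11520\,d_{23}-205\,d_{12}-1325|y|^2+915|x|^2\\
&\geq(10280-410-9275)\,|\xi|^2=595\,|\xi|^2.
\end{align*}
So both solutions are $Z$-positive for small $\rho$. The bundle $E$ has rank eight and is stable by Lemma \ref{lem:stable}, which completes the proof.
\end{proof}

\end{document}
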